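\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{question}{Question}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\rr}{{\triangleright}}
\newcommand{\lf}{{\triangleleft}}
\newcommand{\dur}{\mathrm{dur}}
\newcommand{\len}{\mathrm{len}}
\newcommand{\Fg}{F_{\mathrm{gate}}}
\newcommand{\Ft}{F_{\mathrm{tour}}}
\newcommand{\Fm}{F_{\mathrm{melt}}}
\newcommand{\Fv}{F_{\mathrm{move}}}

\title{A Physically Universal Cellular Automaton\\ with Thermodynamic Cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct reversible physically universal cellular automata, in every dimension, in which any operation can be repeated $n$ times by initializing only $o(n)$ cells, whatever the other cells contain. This answers both questions of Janzing and Wocjan on thermodynamic cycles. The number of cells can be kept below any prescribed computable function that tends to infinity, and for repetition at a steady rate this is optimal. We also give an efficiently physically universal variant that needs $O(n^\epsilon)$ cells.
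\end{abstract}

\section{Introduction}

A useful machine can do its job many times without being rebuilt. In a lattice model of physics, the machine is a finite pattern. Building it means setting some cells to known values, which by Landauer's principle~\cite{La61} costs free energy in proportion to their number. About the other cells we know nothing. The machine can be said to work in a thermodynamic cycle if the cost per operation tends to zero as the number of operations grows.

This is easy to arrange if the laws of the model allow indestructible walls. Such walls are excluded by \emph{physical universality}, introduced by Janzing~\cite{Ja10}. It requires that every transformation of every finite region can be carried out by preparing the surroundings and waiting. Schaeffer found the first physically universal cellular automaton~\cite{Sc15a} and a quantum version~\cite{Sc15b}. Salo and T\"orm\"a found a one-dimensional automaton~\cite{SaTo17} and a physically universal Turing machine~\cite{SaTo20}.

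In a physically universal world, every machine can be taken apart by its surroundings. Janzing and Wocjan~\cite{JaWo18} asked whether this rules out thermodynamic cycles. More precisely, they posed the following two questions.
\begin{enumerate}
\item Is there a physically universal cellular automaton in which an operation can be performed $n$ times by initializing $o(n)$ cells?
\item Is there one in which the contents of a region can be stored for time $t$ by initializing $o(t)$ cells?
\end{enumerate}
They proved that Schaeffer's automaton has neither property, and gave informal reasons why physical universality might be an obstacle in general. To our knowledge, no physically universal automaton with sublinear cost has been found since.

We answer both questions positively, for all operations and all regions, and determine how slowly the cost can grow. One might expect a lower bound of order $\log n$, since an isolated device with fewer cells cannot count to $n$. There is no such bound. The cost of working at a steady rate must tend to infinity at some computable speed, but any computable speed can be beaten.

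Our proof of physical universality has the same outline as the proof in~\cite{SaTo20}. There, a head working on static matter is shown to escape from every finite region, both forward and backward in time. A circuit recovers the initial pattern from what the escape leaves behind, and the output is installed by running an escape in reverse. The escape can take much longer than the free motion of particles in~\cite{Sc15a}, and the argument needs only that it ends. We turn a slow escape into a resource. The walls of our automaton are operated by Turing machine heads, and a wall melts only after its head has completed a long computation. The head borrows memory for this from the surroundings. If they refuse, it retraces its steps, so they can delay the melting but never hasten it. In empty space every wall melts, which is enough for physical universality.

Several other ingredients are known. The escape of particles, and computation by sparse collisions of particles with different speeds, follow~\cite{Sc15a,SaTo17}. Arrows that give each head its own piece of tape are used in~\cite{KaOl08}. We make computations reversible by the tree traversal of Lange, McKenzie and Tapp~\cite{LaMcTa00}, and machines that halt from all finite configurations go back to Davis~\cite{Da56}.

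\section{Preliminaries}

Fix a dimension $d \geq 1$ and a finite alphabet $\Sigma$ with at least two symbols, one of which is $0$. A \emph{pattern} is an element of $\Sigma^X$ for some $X \subset \Z^d$, and a \emph{configuration} is a pattern with $X = \Z^d$. We write $P \sqcup P'$ for the union of patterns with disjoint domains, and $P \sqcup 0$ for the configuration that extends $P$ by zeros. A configuration is \emph{finite} if it has finitely many nonzero cells.

A \emph{cellular automaton} (CA) of radius $\rho$ is a translation-commuting map $F$ on configurations such that $F(x)_{\vec 0}$ depends only on the restriction of $x$ to $[-\rho,\rho]^d$. It is \emph{reversible} if it is bijective, in which case its inverse is a CA. A \emph{row} is a line of cells parallel to the first axis. The words left and right always refer to this axis.

\section{Thermodynamic Cost in Cellular Automata}

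We use the definitions of~\cite{JaWo18}.

\begin{definition}
A CA $F$ is \emph{physically universal} if for all finite $X, Y \subset \Z^d$ and all $f : \Sigma^X \to \Sigma^Y$ there are $y \in \Sigma^{\Z^d \setminus X}$ and $t \geq 1$ such that $F^t(P \sqcup y)|_Y = f(P)$ for all $P \in \Sigma^X$. It is \emph{efficiently} so if $t$ can be bounded by a polynomial in the diameter of $X \cup Y$ and the circuit size of $f$.
\end{definition}

\begin{definition}
Let $X$ be finite and $f : \Sigma^X \to \Sigma^X$. A \emph{device performing $f$ $n$ times} consists of a finite set $Z$ disjoint from $X$, a pattern $\phi \in \Sigma^Z$ and times $0 = T_0 < T_1 < \cdots < T_n$ such that
\[ F^{T_j}(x)|_X = f^j(x|_X) \qquad (1 \leq j \leq n) \]
for \emph{every} configuration $x$ with $x|_Z = \phi$. Its \emph{size} is $|Z \cup X|$, its \emph{range} is the side of the smallest cube containing $Z \cup X$, and its \emph{delay} is $\max_j (T_j - T_{j-1})$.
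\end{definition}

In a physically universal CA, such a device exists for all $X$, $f$ and $n$ \cite[Theorem~1]{JaWo18}. The first question of Janzing and Wocjan asks for devices of size $o(n)$. The second asks for devices of size $o(T_n)$ when $f$ is the identity, so it follows from the first. They allow arbitrary delays, but we keep the delay bounded.

Call $g : \N \to \N$ a \emph{rate} if it is computable, nondecreasing and unbounded. Our main result is the following.

\begin{theorem}
\label{thm:Main}
For every $d \geq 1$ and every rate $g$, there is a reversible physically universal CA on $\Z^d$ with the following property. For every finite $X$ and every $f : \Sigma^X \to \Sigma^X$ there is a constant $\tau$ such that, for all large $n$, some device of size at most $g(n)$ and delay at most $\tau$ performs $f$ $n$ times.
\end{theorem}

Janzing showed that a finite pattern cannot hold a region in a fixed state forever~\cite{Ja10}. A quantitative statement of this kind shows that Theorem~\ref{thm:Main} is optimal.

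\begin{theorem}
\label{thm:Lower}
For every physically universal CA there is a rate $g$ with the following property. If $X$ is finite and nonempty, $f : \Sigma^X \to \Sigma^X$ is a bijection and $\tau \in \N$, then for all large $n$, every device of delay at most $\tau$ that performs $f$ $n$ times has size at least $g(n)$. If the CA is efficiently physically universal, then such a device also has range at least $n^\delta$, where $\delta > 0$ depends only on the CA.
\end{theorem}

Efficiency is no obstacle to thermodynamic cycles either, and the exponent $\delta$ can be arbitrarily small.

\begin{theorem}
\label{thm:Efficient}
For every $d \geq 1$ and $\epsilon > 0$, there is a reversible efficiently physically universal CA on $\Z^d$ in which every $f : \Sigma^X \to \Sigma^X$ can be performed $n$ times by devices of bounded delay whose size and range are $O(n^\epsilon)$.
\end{theorem}

In Section~\ref{sec:Mod} we also deduce that physical universality is $\Pi^0_2$-complete.

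\section{Lock Machines}

We begin with the computation that goes on inside a wall.

\begin{definition}
A \emph{lock machine} is a deterministic Turing machine with one head on a finite nonempty tape. It reads its state, the current symbol, and whether the head is on the first or the last cell. It then writes a symbol and changes its state. Finally it stays put, moves to an adjacent cell of the tape, or \emph{extends} the tape. An extension is possible only from the first cell. It adds a blank cell on the left and moves the head there.

There is a special state $h$. A configuration is \emph{final} if the head is on the first cell in state $h$, and a step is defined exactly in the other configurations. The machine is \emph{terminating} if it reaches a final configuration from every configuration.

For each $s \geq 1$, the machine has a \emph{start configuration} of length $s$. We write $\dur(s)$ for the number of steps from it to a final configuration, and $\len(s)$ for the length of that configuration. Both are $\infty$ if none is reached.
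\end{definition}

Note that the tape never shrinks. In our examples, a head in state $h$ simply walks left.

\begin{lemma}
\label{lem:Slow}
Let $M$ be a Turing machine with running time $t_M(s) \in \N \cup \{\infty\}$ on input $1^s$, $s \geq 1$. From $M$ one can compute a lock machine such that $\dur(s), \len(s) \geq t_M(s)$ for all $s$. If $t_M$ is everywhere finite, then the lock machine is terminating.
\end{lemma}

\begin{proof}
We take $M$ to have one tape, infinite to the left. The lock machine has an input track, a work track and a fuel track. The input track consists of marks that are never changed, and new cells are unmarked. Let $s$ be the length of the longest marked suffix of the tape, or $1$ if there is none. This number is constant during a run.

There are two routines, each a fixed sequence of sweeps across the tape. A \emph{reset} writes the initial configuration of $M$ on input $1^s$ to the work track, and puts one unit of fuel in each cell. A \emph{round} removes one unit of fuel and simulates one step of $M$. It removes the fuel even if the work track is malformed. Rounds are repeated until $M$ halts, in which case we enter state $h$, or until fuel or space runs out, in which case we extend the tape and reset. The start configuration has $s$ marked cells and is about to reset.

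From the start configuration, state $h$ is entered only after $t_M(s)$ consecutive rounds, and these need a tape of length at least $t_M(s)$. From an arbitrary configuration, the current routine ends and each further round uses fuel. Thus the machine either halts or carries out a complete reset. After that it simulates $M$ correctly on longer and longer tapes, so it halts if $t_M(s) < \infty$.
\end{proof}

\section{The Automaton}
\label{sec:Automaton}

Fix a lock machine $\Lambda$ with state set $Q$ and tape alphabet $\Gamma$, and number the entries of its transition table by $1, \ldots, \mu - 1$. Our alphabet is a disjoint union of \emph{gas} symbols and \emph{solid} symbols. The automaton is a composition of four reversible CA,
\[ F = \Fv \circ \Fm \circ \Ft \circ \Fg . \]

\subsection{Gas}

A gas symbol has six \emph{registers}, one for each velocity $\pm 1, \pm 2, \pm 3$. A register has $k$ bits, the first of which is its \emph{flag}. Here $k$ is a constant large enough for the encodings below. The symbol $0$ has all registers zero, and a cell holding it is \emph{empty}. A nonzero register is a \emph{right-mover} or a \emph{left-mover} according to the sign of its velocity. A gas cell containing both kinds is \emph{mixed}.

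The map $\Fv$ applies the following operation $w$ times, for $w = 1,2,3$. The content of each register $w$ moves to the same register of the right neighbor if that cell is gas, and to register $-w$ of its own cell otherwise. Simultaneously, the registers $-w$ do the mirror image of this. Thus particles travel freely and are reflected by solids. The inverse is given by the same rule with the directions of travel exchanged.

A gas cell is \emph{$w$-active} if its registers $w$ and $-w$ both have flag $1$. The other $k-1$ bits of register $w$ then name an \emph{instruction}. An ordinary instruction specifies two or three distinct bits in the remaining four registers, and adds the product of the others to the first one, modulo $2$. There is also an instruction for each of the $2(d-1)$ axis directions perpendicular to the rows. These, and all unused names, do nothing when executed.

The map $\Fg$ first executes the instructions of all $w$-active cells, for $w = 1,2,3$ in turn. Then, whenever two neighboring cells in different rows are $3$-active and their instructions point at each other, it exchanges their registers $1$ and $-1$. Each of these four stages is an involution. Observe that $\Fg$ and its inverse change only mixed cells, and leave them mixed.

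\subsection{Solids}

A solid symbol consists of an arrow $\rr$ or $\lf$, a letter of $\Gamma$, and a \emph{control} in $Q \times \Z_\mu$. Fix one control $\kappa_0$.

An \emph{island} is a maximal run of solid cells in a row. Cut it at each occurrence of $\lf\rr$. The pieces have arrows $\rr^a \lf^b$ with $a \geq 1$, $b \geq 0$ and are called \emph{zones}, except that the first piece may consist of $\lf$s only, in which case it is called \emph{dust}.

A finite zone encodes a configuration of $\Lambda$. The tape consists of all its cells, except that the last cell is left out if another zone follows immediately. The head is on the last $\rr$. The control of that cell gives the state of $\Lambda$ and an element of $\Z_\mu$ called the \emph{rotor}. The controls of the other tape cells, read from left to right, form the \emph{spare list}. The configuration of $\Lambda$ together with the spare list is the \emph{vertex} of the zone.

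We draw an edge from each nonfinal vertex to the vertex obtained by one step of $\Lambda$. The spare list is unchanged along the edge, except that an extension prepends $\kappa_0$ to it. We label the edge by the table entry used. A vertex has at most one outgoing edge, and at most one incoming edge with each label. If $\Lambda$ is terminating, then every component is a tree with a single final vertex, its \emph{root}. The tree is finite, because none of its tapes is longer than that of the root.

The rotor designates an edge at the current vertex: the value $0$ designates the outgoing edge, and $i \geq 1$ designates the incoming edge with label $i$. Crossing an extension edge, in either direction, changes one cell at the left end of the zone between empty and solid. We call such an edge \emph{open} if the two cells to the left of the shorter form of the zone are empty. All other edges are always open.

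The map $\Ft$ has two stages. First, each zone whose designated edge exists and is open crosses it, and sets the rotor to designate the same edge from the other end. Second, all rotors are increased by one.

The first stage is local, since a moving head just swaps the controls of two adjacent cells. We use the same local rule on infinite zones. Different zones do not interfere. The first arrow of a zone remains $\rr$ and a cell left out of a tape remains $\lf$, so no cut appears or disappears. A cell that changes between empty and solid has an empty left neighbor, and its right neighbor stays in the zone that changes it. Hence the change affects neither the tape nor the open edges of any other zone. The first stage is therefore an involution on finite configurations, and by continuity on all configurations.

If all edges are open, then on a finite tree $\Ft$ runs through all pairs of a vertex and a rotor value in a single cycle. This is the traversal of~\cite{LaMcTa00}, and it follows by induction on the size of the tree, removing a leaf.

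It remains to define $\Fm$. A solid symbol is \emph{meltable} if its arrow is $\lf$, or if its arrow is $\rr$ and its control is $(h,0)$. Give each meltable symbol its own \emph{code}, a gas symbol whose six registers are all nonzero. The map $\Fm$ exchanges a meltable symbol with its code in every cell where
\begin{itemize}
\item the left neighbor is gas and is not a code, and
\item if the meltable symbol has arrow $\rr$, the right neighbor is not a solid with arrow $\rr$.
\end{itemize}
We say that the cell \emph{melts} or \emph{freezes}. Call meltable symbols and codes \emph{candidates}. Candidates remain candidates, other symbols do not change, and the right neighbor of a candidate does not change. Thus the conditions are the same before and after the exchange, and $\Fm$ is an involution.

This completes the definition of $F$. A \emph{lock of size $s$} is a zone of $s$ cells in the start configuration, placed with an empty cell on each side.

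\begin{lemma}
\label{lem:Zone}
In one step of $F$ or $F^{-1}$, the vertex of a finite zone moves along at most one edge. The zone can be destroyed only at a final vertex, by the melting of its first cell. While it exists, its last cell stays in place, and the cell after it does not change between gas and solid. In particular, a lock of size $s$ exists at all times $t < \dur(s)$, whatever surrounds it.
\end{lemma}

\begin{proof}
The maps $\Fg$ and $\Fv$ do not change solids. A cell whose left neighbor is solid never changes between gas and solid. A cell that freezes directly to the left of a zone gets arrow $\lf$, so it does not join the zone. Hence, apart from $\Ft$, the only way to change a zone is to melt its first cell. This requires that the next cell has no arrow $\rr$, so that the first cell is the head, and its state must be $h$. Finally, the start vertex is at distance $\dur(s)$ from the final vertex of its component, and there is no such vertex if $\dur(s) = \infty$.
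\end{proof}

\subsection{Escape}

A configuration is \emph{dispersed} if it has no solids and, in each row, every right-mover is strictly to the right of every left-mover. From then on, $F$ only moves particles in straight lines. For $F^{-1}$ we use the same term, naming movers by their direction of travel under $F^{-1}$.

We call $\Lambda$ \emph{tame} if it is terminating, never extends its tape, and the size of each tree is polynomial in its tape length.

\begin{lemma}
\label{lem:Escape}
Suppose $\Lambda$ is terminating, and let $P$ be a pattern on $[-r,r]^d$. Then $P \sqcup 0$ eventually becomes dispersed, both under $F$ and under $F^{-1}$. If $\Lambda$ is tame, this takes time polynomial in $r$.
\end{lemma}

\begin{proof}
Between two consecutive moves, each of the other three maps or its inverse is applied once. We do not use their order, so the proof covers both directions of time. We follow a single row, observed just after each move. Other rows can only influence its mixed cells, and rows that start out empty stay empty.

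Let $b = r+3$. After the first move, the row is empty outside $[-b,b]$. No solid or left-mover ever appears to the right of $b$. Indeed, zones grow only to the left, freezing needs a left-mover, and left-movers are created only in mixed cells, by melting, or by reflection from a solid on their right.

The \emph{front} is the position of the leftmost cell that is solid or holds a right-mover. Once it exceeds $b$, or does not exist, the row is dispersed. It suffices to show that if the front is $a \leq b$, then at some later time it exceeds $a$.

Suppose first that cell $a$ is gas. It is not empty, so no zone extends into it. The cells to its left are not mixed, so nothing happens to them unless $a$ freezes. If it does not freeze, then the next move carries its right-movers away or reflects them, and the front exceeds $a$. If it freezes, then after the move the front is the first cell of an island whose last cell is at least $a$.

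Suppose then that the front is the first cell of an island $I$ with last cell $e$. This last cell stays in place as long as $I$ exists. The cells to the left of $I$ are not mixed, so they never freeze and are not changed by $\Fg$. If the first cell of $I$ melts and it is not $e$, then it is nonempty until the next move. Its right neighbor therefore stays solid and reflects all its right-movers. Thus the front remains the first cell of $I$. If $e$ melts, then after the next move the front exceeds $e$. It remains to show that $e$ melts.

If $I$ begins with dust, its first cell melts in the next step. If it begins with a zone, then after two steps without melting the two cells to the left of $I$ are empty, as all particles there travel left. This stays true after each later move, because the zone grows by at most one cell per step. From then on all edges are open, so the zone tours its finite tree. It reaches the root with rotor $0$, its first cell melts, and the rest of it becomes dust. The island has finitely many zones and gains no new ones, so eventually $e$ melts.

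If $\Lambda$ is tame, the front never decreases, so all islands lie in $[-b,b]$. There are at most $2b+1$ advances of the front, each involving $O(b)$ tours of polynomial length.
\end{proof}

\section{Physical Universality}

The plan is to let the input escape, process the particles by a circuit, and let the result converge to the output. The circuit is made of particles too, and the main task is to keep them from colliding by accident.

\begin{proposition}
\label{prop:PU}
If $\Lambda$ is terminating, then $F$ is physically universal, and each function can be implemented in every sufficiently large time $t$. If $\Lambda$ is tame, then $F$ is efficiently physically universal.
\end{proposition}

\begin{proof}
Padding with zeros, we may assume that $X = Y = W = [-r,r]^d$. By Lemma~\ref{lem:Escape}, choose $T$ such that $F^T(P \sqcup 0)$ and $F^{-T}(P \sqcup 0)$ are dispersed, for $F$ and $F^{-1}$ respectively, for all $P \in \Sigma^W$. During these $T$ steps, all nonzero cells lie in the rows of $W$ and have first coordinate in $[-R,R]$, where $R = r + 4T$. Let $t$ be the desired time.

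We project space-time to the plane of points $(x,u)$, where $x$ is the first coordinate and $u$ is time. A \emph{line} of velocity $v \in \{\pm1,\pm2,\pm3\}$ and \emph{offset} $c \in \Z$ is given by $x = c + vu$. In each row, it carries the content of a freely moving register. The \emph{input lines} are all lines through $[-R,R] \times \{T\}$, and the \emph{output lines} are all lines through $[-R,R] \times \{t-T\}$. Together they are the \emph{terminal lines}. Let $B_0$ and $B_1$ be squares of radius $10R+10$ centered at $(0,0)$ and $(0,t)$. Input lines cross each other only in $B_0$, and output lines only in $B_1$. For large $t$, the input lines miss $B_1$ and the output lines miss $B_0$.

Since $F$ is reversible, there is a Boolean circuit that takes the bits of $F^T(P \sqcup 0)$ on the input lines and computes the bits of $F^{-T}(f(P) \sqcup 0)$ on the output lines. It simulates $F^{-T}$, applies $f$ and simulates $F^{-T}$ again, so its size is polynomial in $R$ and the circuit size of $f$. Number its nodes $1, \ldots, m$ so that each node is an input, the negation of an earlier node, or the conjunction of two distinct earlier nodes. We may assume that the outputs are distinct negation nodes.

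\medskip\noindent\emph{The events.}
We introduce \emph{work lines}, which are \emph{wires} of velocity $\pm 1$ and \emph{relays} of velocity $\pm 2$. They are never flagged, and use two data bits $\alpha$ and $\beta$, initially zero unless stated otherwise. An \emph{event} is an instruction to be executed, in a specified row, where two specified lines cross. These two lines are its \emph{operands}.

Node $j$ has a wire $A_j$ of velocity $1$ and a wire $A'_j$ of velocity $-1$. The following events take place in the central row of $W$.
\begin{itemize}
\item If $j$ negates $i$, then $\alpha(A'_j)$ is initially $1$, and at $A_i \cap A'_j$ we add $\alpha(A_i)$ to it.
\item If $j$ is the conjunction of $i < i'$, then at $A_i \cap A'_j$ we add $\alpha(A_i)$ to $\beta(A'_j)$. At $A_{i'} \cap A'_j$ we add $\beta(A'_j)\alpha(A_{i'})$ to $\alpha(A'_j)$.
\item For every $j$, at $A_j \cap A'_j$ we add $\alpha(A'_j)$ to $\alpha(A_j)$.
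\end{itemize}
Each input bit has its own relay, of velocity $-2\,\mathrm{sgn}(v)$, where $v$ is the velocity of its input line. One event copies the bit to the relay. A second one copies it to the bit $\alpha$ of that wire of the input node which has the same direction as the relay. At most $\Delta = dr$ exchanges between rows then bring this wire to the central row. Each exchange is an event whose second operand is a new, empty wire of the opposite direction. Output bits are handled in the reverse order: a wire is brought to the correct row, its bit is copied to a relay of velocity $-2\,\mathrm{sgn}(v)$, and from there to the output line of velocity $v$.

Through each event we draw two \emph{command lines} of velocities $\pm w$. We take $w = 3$, unless an operand has speed $3$, in which case the other is a relay and we take $w = 1$. In the row of the event, or in both rows for an exchange, the command lines are flagged and carry the instruction. Note that two work lines share at most one event. The graph formed by the work lines and the events between them has no triangles: the wires form a bipartite graph, and each relay has one neighbor.

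\medskip\noindent\emph{The order of events.}
We first give a rough layout. Let $H = 100(m+\Delta)$, pretend that $t = 2H$, and replace the input and output lines by parallel lines through $(0,0)$ and $(0,2H)$. Let $A_j$ be the line $x = (u-H)-2j$ and let $A'_j$ be $x = 2j-(u-H)$. Then $A_i$ meets $A'_j$ at time $H+i+j$.

An input wire meets its relay at time $H-\Delta-1$, and has its exchanges at the following integer times. An output wire has its exchanges at integer times from $H+2m+1$ on, and meets its relay at time $H+2m+\Delta+1$. This determines all work lines. Each relay meets its wire within distance $H/20$ of $(0,H)$ in both coordinates. Hence input relays meet their input lines at times in $[H/3, 3H/4]$, and output relays meet their output lines at times in $[5H/4, 5H/3]$. On every work line, the events occur in the intended order and at least one time unit apart.

Now let $t$ be large and $N = \lfloor t/2H \rfloor$. We regard the offsets of the work lines as variables, each an integer within $N/100$ of $N$ times its value in the rough layout. We require wires to have even offsets. We restrict the offset of each relay to the class modulo $|v|+2$ in which it meets its terminal line at an integer point. A relay and its wire have velocities differing by one, so all events are now at integer points.

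For large $N$, the offsets of the true terminal lines are also within $N/100$ of the scaled ones. Each event thus moves by at most $N/50$ in time. The order of events is preserved, and all of them occur after $B_0$ and before $B_1$.

\medskip\noindent\emph{General position.}
We choose the variables so that
\begin{itemize}
\item[(a)] no work line or command line meets $B_0 \cup B_1$,
\item[(b)] only its two operands and two commands pass through an event, and
\item[(c)] no three lines meet outside the events and $B_0 \cup B_1$.
\end{itemize}
Each condition forbids finitely many affine equations, and we check that none of them holds identically. The offset of a command line is a linear combination of the offsets of the two operands. Both coefficients are nonzero, as its velocity differs from theirs. In particular, the offsets in (a) are nonconstant.

For (b), consider an event and a line $\lambda$ that does not belong to it. We are done if $\lambda$ depends on a variable that is not the offset of an operand. Two cases remain. In the first, $\lambda$ is a terminal line. The event can then be moved freely in the plane, or along a different terminal line, while $\lambda$ stays fixed. In the second, the event joins a relay to its wire, and $\lambda$ is a command of the other event of that relay. Moving the wire then slides the event along the relay, which is not parallel to $\lambda$.

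For (c), note that by (a) and (b) parallel lines are distinct. Three lines of distinct velocities are concurrent exactly when their offsets satisfy a linear equation with three nonzero coefficients. It suffices to find a variable on which exactly one of the three depends. We may assume that no two of them belong to the same event, since those meet only at that event. We may also assume that they are not all terminal, since two of them would then meet in a box.

Suppose that every variable that occurs does so at least twice. Then none of the lines is a work line, since its variable occurs only in the commands of its own events. So the nonterminal lines are commands of distinct events. If one of these events joins a relay to a terminal line, then a second must join that relay to its wire. The third must join the wire to yet another work line, whose variable occurs only once. If none of the events involves a terminal line, they form a triangle, which is also impossible.

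The number of forbidden equations is polynomial in $m$, $\Delta$ and $R$. Each variable has at least $N/300$ admissible values, so each equation excludes at most a fraction $300/N$ of the choices. A valid choice therefore exists whenever $t$ exceeds a polynomial in $m$, $\Delta$ and $R$.

\medskip\noindent\emph{The evolution.}
Let $y$ carry the initial contents of the work lines and command lines, and be empty elsewhere. By (a), these particles stay well away from the escape of $P$, which proceeds as in isolation and loads the input lines.

Outside the two boxes, at most four lines meet at any point, so no code appears and nothing freezes. At a point that is not an event, at most two lines meet. If they make a cell active, then the registers on which an instruction or exchange could act are zero, so nothing happens. At an event, only the commands form a flagged pair, because work lines are unflagged and at most one operand is terminal. Thus exactly the intended instruction is executed.

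The circuit is therefore evaluated correctly. When the output lines enter $B_1$, they carry the backward orbit of $f(P) \sqcup 0$. No other line enters $B_1$, so $F^t(P \sqcup y)|_W = f(P)$. If $\Lambda$ is tame, then $T$ is polynomial in $r$, and the bound on $t$ is polynomial as required.
\end{proof}

\section{Thermodynamic Cycles}

We now enclose an ordinary device in a chamber. The left wall is a large lock, which wears out slowly. The right wall can be a small lock, since the left wall denies it the room that it needs.

\begin{lemma}
\label{lem:Chamber}
Let $\Lambda$ be terminating, and suppose that either
\begin{itemize}
\item[(i)] $\len(s) - s$ is unbounded, or
\item[(ii)] $\Lambda$ never extends its tape.
\end{itemize}
For every finite $X$ and $f : \Sigma^X \to \Sigma^X$, there are constants $C$ and $\tau$ such that, whenever $\dur(s) > \tau n$, some device of delay at most $\tau$ and of size and range at most $Cs$ performs $f$ $n$ times.
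\end{lemma}

\begin{proof}
Choose $p \geq 0$ and $q \geq 1$ with $f^{p+q} = f^p$. By Proposition~\ref{prop:PU} and \cite[Theorem~1]{JaWo18}, some device performs $f$ $p+q$ times, say at times $T_1, \ldots, T_{p+q}$. Take a cube $W = [-r,r]^d$ containing this device and $X$.

Consider the rows that meet $[-r-1,r+1]^d$. Those that miss $W$ form the \emph{frame}. In each of the rows considered, place a lock of size $s$ ending at position $-r-2$, and a lock of size $s'$ beginning at position $r+2$. Make the unused cells between them empty. In case (i), fix $s'$ with $\len(s') > s' + 2r + 3$, and let the \emph{chamber} consist of the positions $[-r-1, r+1+s']$ in these rows. In case (ii), let $s' = s$, and let the chamber consist of the positions $[-r-1,r+1]$. In both cases the chamber is independent of $s$.

By Lemma~\ref{lem:Zone}, the locks of size $s$ exist at all times $t < \dur(s)$. We consider only such times. In case (i), each right lock is confined to the chamber, which is too short for the root of its tree, so it survives too. Thus in each row, the gas of the chamber is shut in by solids at both ends. No particle enters or leaves along a row, no zone grows out of the chamber, and none grows into it from the right. The part of the frame inside the chamber never contains a particle, because none can enter and nothing melts there. Hence it takes part in no exchange, and nothing passes through it from the other rows.

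The action of each of our four maps on the chamber, and that of its inverse, now depends on the outside only through the following facts. The cell to the left of the chamber is solid. The cell to its right is gas in case (i), and a solid with arrow $\rr$ in case (ii). Consequently, the contents of the chamber evolve by a permutation $\Phi$ of a finite set, which depends neither on $s$ nor on the surroundings.

Let $\tau > T_{p+q}$ be a multiple of the order of $\Phi$, and define $T_{j+q} = T_j + \tau$ for $j > p$. These times increase with gaps at most $\tau$, so $T_n \leq \tau n < \dur(s)$. The original device works in all surroundings, so it gives the correct contents of $X$ at its own times. Periodicity and $f^{p+q} = f^p$ give them at all later times up to $T_n$. We have used a fixed number of rows and $O(s)$ consecutive cells in each.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Main}]
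Let $G(s) = \min \{ n \mid g(n) \geq (s+1)^2 \}$. This function is computable, so there is a Turing machine $M$ with $\max(2s, sG(s)) < t_M(s) < \infty$ for all $s \geq 1$. Let $\Lambda$ be given by Lemma~\ref{lem:Slow}. The automaton $F$ is reversible, it is physically universal by Proposition~\ref{prop:PU}, and case (i) of Lemma~\ref{lem:Chamber} applies.

Given $f$, let $C$ and $\tau$ be as in that lemma. Let $n$ be so large that $s = \lfloor \sqrt{g(n)} \rfloor$ is at least $C$ and $\tau$. Since $g(n) < (s+1)^2$, we have $n < G(s)$, and so $\dur(s) > sn \geq \tau n$. The resulting device has size at most $Cs \leq s^2 \leq g(n)$.
\end{proof}

\begin{remark}
The whole chamber returns to its initial state every $\tau$ steps, so the device runs in a cycle in the literal sense. Only the left wall ages.
\end{remark}

For the lower bound, a little care is needed because a device with few cells may be spread over a large area.

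\begin{proof}[Proof of Theorem~\ref{thm:Lower}]
Let $F$ now be any physically universal CA, of radius $\rho \geq 1$, and write $W_r = [-r,r]^d$. Let $\theta(r) \geq 1$ be the least time at which some pattern outside $W_r$ makes $W_{r+\rho r}$ all zero, regardless of the contents of $W_r$. It exists by physical universality, and it can be found by search. Only the cells of $W_{r'}$ matter for this pattern, where $r' = r + \rho r + \rho\,\theta(r)$.

Suppose a device performs a bijection $f$ $n$ times with delay at most $r$, that $\emptyset \neq X \subset W_r$, and that $Z$ misses $W_{r'} \setminus W_r$. We claim that $n < \theta(r)$. Put the above pattern on this shell, and fix all other cells outside $Z \cup X$ arbitrarily. At all times from $\theta(r)$ to $\theta(r)+r$, the contents of $X$ are independent of its initial contents. If $n \geq \theta(r)$, then some $T_j$ lies in this interval, which contradicts the injectivity of $f^j$.

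For $s \geq 1$, let $r_0 = s$ and $r_{i+1} = r_i'$. A device of size at most $s$ misses one of the $s+1$ shells $W_{r_{i+1}} \setminus W_{r_i}$ with $0 \leq i \leq s$. Choose a computable, strictly increasing function $b$ with $b(s) \geq \max_{i \leq s} \theta(r_i)$. We have shown that $n < b(s)$ whenever $X \subset W_s$ and both size and delay are at most $s$.

The function $g(n) = \min \{ s \geq 1 \mid b(s) > n \}$ is a rate. Given $X$ and $\tau$, fix $s_1 \geq \tau$ with $X \subset W_{s_1}$. A device of size $z$ satisfies $g(n) \leq \max(z, s_1)$, and so $z \geq g(n)$ for large $n$.

If $F$ is efficiently physically universal, then $\theta$ is bounded by a polynomial. Applying the claim to a cube $W_r$ with $r \geq \tau$ that contains the entire device gives the bound on the range.
\end{proof}

\section{Modifications}
\label{sec:Mod}

Other choices of the lock machine give further results. For efficiency we need small trees, so the machine should hardly change its tape.

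\begin{lemma}
\label{lem:Tame}
For every $c \geq 1$ there is a tame lock machine with $\dur(s) \geq s^c$.
\end{lemma}

\begin{proof}
The tape has $c$ binary tracks. A \emph{round} starts on the first cell and looks for the least track $i$ whose first $1$ is directly followed by a $0$. If there is none, the machine enters state $h$. Otherwise it moves this $1$ one cell to the right. On each track $j < i$, it moves the first $1$, if there is one, to the first cell. We implement a round as a bounded sequence of sweeps, each changing a bounded number of bits. Then from any configuration, the start of a round or a final configuration is reached after changing a bounded number of bits.

A complete round that does not halt changes only the positions of the first $1$s. It increases the vector of these positions lexicographically, with the last track most significant. Hence the machine is terminating.

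In a tree with tape length $L$, the spare list is constant. Every vertex at the start of a round has the same tape as the root, up to the positions of the first $1$s, so there are at most $L^c$ such vertices. Every other vertex differs from one of these, or from the root, in the head position, the state and a bounded number of bits. Thus the machine is tame.

The start configuration has $1$s in its first cell only. It runs through all $s^c$ vectors of positions before halting.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Efficient}]
Use Lemma~\ref{lem:Tame} with $c \geq 1/\epsilon$. The automaton is efficiently physically universal by Proposition~\ref{prop:PU}. Apply case (ii) of Lemma~\ref{lem:Chamber} with $s = \lfloor (\tau n)^{1/c} \rfloor + 1$.
\end{proof}

A CA is \emph{topologically transitive} if for any two patterns on the same finite domain, some configuration containing the first evolves into one containing the second. Lukkarila proved that this property is undecidable for reversible CA~\cite{Lu10}. Our construction gives its exact complexity, along with that of physical universality.

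\begin{theorem}
In every dimension, physical universality and topological transitivity are $\Pi^0_2$-complete, even for CA promised to be reversible.
\end{theorem}

\begin{proof}
Both properties are $\Pi^0_2$, since only finitely many cells matter for a given time. Given a Turing machine $M$, compute the lock machine of Lemma~\ref{lem:Slow} and the corresponding $F$. If $M$ halts on all inputs $1^s$, then $F$ is physically universal, hence transitive. If it does not halt on $1^s$, then by Lemma~\ref{lem:Zone} the last cell of a lock of size $s$ stays solid forever, so $F$ has neither property. Halting on all inputs is $\Pi^0_2$-complete.
\end{proof}

\section{Open Questions}

Theorem~\ref{thm:Lower} assumes a bounded delay. Our automata implement each function at all large times, so in them no fixed device can perform a bijection infinitely often even with unbounded delays. We do not know whether this is true in general.

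\begin{question}
Is there a physically universal CA in which a single finite device performs a bijection infinitely many times?
\end{question}

As pointed out in~\cite{JaWo18}, their definition of a device does not say what happens if someone changes the contents of $X$ between two operations. Our devices need not tolerate this.

\begin{question}
Does Theorem~\ref{thm:Main} hold for bijections $f$ if each operation must act on whatever pattern is present in $X$ when it begins?
\end{question}

Finally, Janzing and Wocjan regard classical automata as a first step toward quantum systems in continuous time, which we have not treated.

\begin{question}
Is there a physically universal Hamiltonian with zero cost per operation?
\end{question}

\end{document}
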